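\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fX}{\mathfrak X}
\newcommand{\G}{\mathscr G}
\newcommand{\E}{\mathscr E}
\newcommand{\Perm}{\mathscr P}
\newcommand{\Ch}{\mathrm{Chow}_{\mathrm{GS}}}
\newcommand{\CH}{\mathrm{CH}}
\renewcommand{\v}{\mathbf v}
\renewcommand{\u}{\mathbf u}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}

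\title{Fourier degrees in the combinatorial Chow ring of products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degree of every Fourier monomial in the Chow ring that Kolb and Amini attach to the Gross--Schoen desingularization of a product of $d$ semi-stable curves. It is $(-4)^d$ times the signature of a simple transportation polytope, a signed count of spanning trees. This answers a question of Amini, and replaces his vanishing theorem, conjectured by Kolb, by a necessary and sufficient condition. We show that deciding this condition is $\CeP$-complete, so the signs cannot be removed unless the polynomial hierarchy collapses. We also determine when the combinatorial ring embeds in the geometric Chow ring, and prove Amini's expectation that it does so for generic curves.
\end{abstract}

\maketitle

\section{Introduction}

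Let $\fX_1,\dots,\fX_d$ be regular proper strictly semi-stable curves over a complete discrete valuation ring with algebraically closed residue field $\kappa$. We assume that the dual graph $G_i=(V_i,E_i)$ of the special fiber of $\fX_i$ is simple and connected with at least one edge, and we fix a total order on $V_i$. For $d=1$, the intersection matrix of the components of the special fiber is minus the Laplacian of $G_1$. For $d\geq 2$, the product of the $\fX_i$ is singular. Gross and Schoen \cite{GS} resolve it by a semi-stable model $\fX$, whose special fiber $\fX_s$ has one component $X_\v$ for each vertex $\v$ of $\G=G_1\times\dots\times G_d$.

Extending Zhang's work on the case $d=2$ \cite{Zhang}, Kolb \cite{Kolb1,Kolb2} reduced the intersection numbers of the $X_\v$ to a computation on one cube. He then expressed the non-Archimedean height pairing on the product by a formula whose coefficients are the degrees of monomials in a Fourier basis. The formula depended on a vanishing conjecture for these degrees, which Amini proved in \cite{Amini}. Two questions were left open there. The first asks for a combinatorial formula for the Fourier degrees \cite[Remark 5.7]{Amini}. The second is whether, for generic curves, the combinatorial relations between the $X_\v$ are the only ones \cite[Remark 2.2]{Amini}. This paper answers both.

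\subsection{The Chow ring and its Fourier basis}
Write $[d]=\{1,\dots,d\}$. A \emph{cube} of $\G$ is a product $Q=Q_1\times\dots\times Q_d$ in which $Q_i$ is a vertex or an edge of $G_i$. We denote by $I(Q)$ the set of $i$ for which $Q_i$ is an edge, and put $\dim Q=|I(Q)|$. The cubes of dimension $d$ are indexed by $\E=E_1\times\dots\times E_d$. A \emph{simplex} is a set of vertices that lies in a cube and is a chain for the product order.

\begin{defi}[\cite{Kolb1,Amini}]
The graded ring $\Ch(\G)$ has one generator $C_\v$ of degree one for each vertex $\v$ of $\G$, subject to the relations
\begin{itemize}
\item[$(\mathscr R1)$] $C_{\v_1}\cdots C_{\v_r}=0$ if $\{\v_1,\dots,\v_r\}$ is not a simplex;
\item[$(\mathscr R2)$] $C_\u\sum_\v C_\v=0$ for every $\u$;
\item[$(\mathscr R3)$] $C_\u C_\w\sum_{\v:\,v_i=u_i}C_\v=0$ whenever $u_i\neq w_i$.
\end{itemize}
\end{defi}

The classes of the $X_\v$ satisfy these relations. Thus $C_\v\mapsto[X_\v]$ defines a multiplicative map $\alpha_\fX$ from the positive degree part of $\Ch(\G)$ to the Chow ring of $\fX$ with support in $\fX_s$.

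Let $\square^d$ be the product of $d$ edges. We view its vertices both as subsets of $[d]$ and as vectors in $\F_2^d$. The degree map is the isomorphism $\deg:\Ch^{d+1}(\square^d)\to\Z$ that sends the product of the $C_\v$ along any maximal chain to $1$. For $\w\subseteq[d]$ and a parameter $q$, put
\[
F_\w(q)=\sum_{\v\subseteq[d]}q^{|\v\cap\w|}\,C_\v,\qquad F_\w=F_\w(-1).
\]
The $F_\w$ form the \emph{Fourier basis}. Given $\w_0,\dots,\w_d\subseteq[d]$, let $H$ be the bipartite graph with parts $W=\{0,\dots,d\}$ and $V=[d]$ in which $i\in W$ is joined to $j\in V$ when $j\in\w_i$. We identify $H$ with its edge set, a subset of $W\times V$.

The degrees of the monomials $F_{\w_0}\cdots F_{\w_d}$ are tabulated in \cite{Kolb1} for $d=2,3$. The vanishing theorem \cite[Theorem 1.8]{Amini} says, in view of \cite[Proposition 5.4]{Amini}, that such a monomial is zero when $H$ is disconnected. Kolb's tables contain many other zeros.

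\subsection{Statement of the main results}

\subsubsection{The degree map in the Fourier basis}
Consider the transportation polytope
\[
P_H=\Bigl\{z\in\R_{\geq0}^{H}\ \Big|\ \sum_j z_{ij}=d\ \text{ for all } i\in W,\quad \sum_i z_{ij}=d+1\ \text{ for all } j\in V\Bigr\}.
\]
It is empty or simple (Lemma \ref{lem:polytope}). Its $h$-polynomial and its \emph{signature} are
\[
h_H(q)=\sum_{\Phi}(q-1)^{\dim\Phi},\qquad \sig(H)=h_H(-1),
\]
where $\Phi$ runs over the non-empty faces. When $P_H$ is non-empty, $\sig(H)$ is the signature of the associated toric variety \cite{LR}.

A \emph{dragon tree} of $H$ is a spanning tree in which each vertex of $V$ has valence two. Fix a total order on the edges of $H$. For a dragon tree $T$ and an edge $e\in H\setminus T$, color the unique cycle of $T\cup\{e\}$ alternately red and blue, with $e$ red. Let $\ind(T)$ be the number of $e$ for which the largest edge of this cycle is blue.

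\begin{thm}\label{thm:degree}
For all $\w_0,\dots,\w_d\subseteq[d]$, we have
\[
\deg\bigl(F_{\w_0}(q)\cdots F_{\w_d}(q)\bigr)=(-1)^d(q-1)^{2d}\,h_H(q)\qquad\text{and}\qquad h_H(q)=\sum_Tq^{\ind(T)},
\]
where $T$ runs over the dragon trees of $H$. In particular,
\[
\deg\bigl(F_{\w_0}\cdots F_{\w_d}\bigr)=(-4)^d\sig(H)=(-4)^d\sum_T(-1)^{\ind(T)}.
\]
\end{thm}

\begin{cor}\label{cor:parity}
The monomial $F_{\w_0}\cdots F_{\w_d}$ vanishes if and only if $H$ has equally many dragon trees of even and of odd index. Its degree is divisible by $4^d$, and the quotient is odd if and only if $\w_0,\dots,\w_d$ span $\F_2^d$ and have sum zero.
\end{cor}

A disconnected graph has no spanning tree, so this contains Kolb's conjecture. For $F_{11}^3$, the polytope is a hexagon and $h_H=1+4q+q^2$, which gives Kolb's value $-32$. For $F_{110}^2F_{101}^2$, the polytope is a square and $h_H=(1+q)^2$, which explains one of his zeros with connected $H$.

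\subsubsection{Vanishing in all degrees}
For any number of subsets $\w_0,\dots,\w_k$ of $[d]$, consider the condition
\begin{equation}\label{eq:hall}
\Bigl|\bigcup_{i\in J}\w_i\Bigr|\geq|J|\qquad\text{for every proper subset }J\subsetneq\{0,\dots,k\}.
\end{equation}

\begin{thm}\label{thm:vanishing}
Let $k\geq 0$ and $\w_0,\dots,\w_k\subseteq[d]$.
\begin{enumerate}
\item For rational $q\neq\pm1$, the product $F_{\w_0}(q)\cdots F_{\w_k}(q)$ is non-zero in $\Ch(\square^d)\otimes\Q$ if and only if \eqref{eq:hall} holds.
\item There exist $\u_i\subseteq\w_i$ with $F_{\u_0}\cdots F_{\u_k}\neq0$ if and only if \eqref{eq:hall} holds.
\item The product $F_{\w_0}\cdots F_{\w_k}$ is non-zero if and only if there are $I\subseteq[d]$ of size $m\geq k$ and $\w_{k+1},\dots,\w_m\subseteq I$ such that the graph of the subsets $\w_0\cap I,\dots,\w_m\cap I$ of $I$ has non-zero signature. This is the case whenever $\w_0,\dots,\w_k$ are linearly independent over $\F_2$.
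\end{enumerate}
\end{thm}

The ``only if'' half of (2) is, after inverting $2$, the key step of Amini's proof \cite[Proposition 5.5]{Amini}. The other half shows that no better vanishing criterion is inherited by subsets of the $\w_i$. By (1), the Fourier value $q=-1$ is the only rational $q\neq1$ at which further cancellation occurs.

\subsubsection{The signs cannot be removed}
One would like to replace the signed count in Corollary \ref{cor:parity} by a structural condition on $H$. The next result is an obstruction. Recall that $\#\mathsf P$ is the class of functions that count objects of polynomial size recognizable in polynomial time, and that $\CeP$ is the class of problems asking whether two such functions take the same value.

\begin{thm}\label{thm:permanent}
From a square integer matrix $A$, one can compute in polynomial time integers $d$ and $m$ and subsets $\w_0,\dots,\w_d\subseteq[d]$ such that all valences of $H$ are at most three and
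\[
\deg\bigl(F_{\w_0}\cdots F_{\w_d}\bigr)=\pm2^m\per(A).
\]
Deciding whether $F_{\w_0}\cdots F_{\w_d}=0$ is $\CeP$-complete under many-one reductions, even for such $H$. Unless the polynomial hierarchy collapses, this problem lies in no level of the hierarchy, and the absolute value of the degree is not in $\#\mathsf P$.
\end{thm}

This contrasts with the monomials in the $C_\v$, whose degrees are, up to sign, products of binomial coefficients \cite[Theorem 1.6]{Amini}. The use of $\CeP$ to exclude a formula without signs follows Ikenmeyer, Pak and Panova \cite{IPP}. Mixed volumes, which underlie our computation, were shown to be hard to evaluate in \cite{DGH}.

\subsubsection{Comparison with the geometric Chow ring}
Let $Y_i$ be the special fiber of $\fX_i$, and let $Y=Y_1\times\dots\times Y_d$. Each $\e\in\E$ gives a point $p_\e\in Y$ whose coordinates are nodes. Let $C$ be the disjoint union of the components of all the $Y_i$. The node attached to an edge $e$ has two branches $p_e^+,p_e^-\in C(\kappa)$, and we let $N=2\sum_i|E_i|$ be the total number of branches.

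We say that the nodes are \emph{in generic position} if $C=C_0\otimes_{\kappa_0}\kappa$ for a curve $C_0$ over an algebraically closed subfield $\kappa_0$, in such a way that the tuple of all branches lies over the generic point of a component of $C_0^N$. If $\kappa$ is uncountable, then for any given $C$ this holds outside a countable union of nowhere dense closed subsets of $C^N$.

\begin{thm}\label{thm:geometric}
\begin{enumerate}
\item The map $\alpha_\fX$ is injective if and only if the points $p_\e$, $\e\in\E$, are linearly independent in $\CH_0(Y)$.
\item Suppose that the nodes are in generic position, and that every component of every $Y_i$ has positive genus, and positive $p$-rank if $\kappa$ has characteristic $p>0$. Then $\alpha_\fX$ is injective.
\end{enumerate}
\end{thm}

No condition on the smoothings $\fX_i$ is needed. When each $G_i$ is one edge, the criterion in (1) always holds, so the previous theorems describe exactly which products of actual cycles vanish. In general some hypothesis is necessary. The criterion fails if a rational component carries two nodes. It also fails if $\kappa=\overline{\F}_p$ and some $G_i$ has at least two edges, because two nodes on one component then differ by a torsion class.

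\subsection{Organization of the paper}
Section \ref{sec:basic} relates $\Ch(\G)$ to Chow rings of permutohedral varieties and shows that degrees on cubes detect all its classes. Theorem \ref{thm:degree} and its corollary are proved in Section \ref{sec:degree}. Sections \ref{sec:vanishing}, \ref{sec:permanent} and \ref{sec:geometric} contain the proofs of Theorems \ref{thm:vanishing}, \ref{thm:permanent} and \ref{thm:geometric}.

\section{Basic definitions and properties}\label{sec:basic}

For a simplex $\sigma$, write $C_\sigma=\prod_{\v\in\sigma}C_\v$. We use Kolb's \emph{moving lemma} (see \cite[Theorem 2.7]{Amini}): the group $\Ch^{k+1}(\G)$ is spanned by the $C_\sigma$ with $|\sigma|=k+1$.

For a cube $Q$, setting $C_\v=0$ for $\v\notin Q$ respects $(\mathscr R1)$--$(\mathscr R3)$. This gives a surjective ring homomorphism $\gamma\mapsto\gamma|_Q$ from $\Ch(\G)$ to $\Ch(Q)\simeq\Ch(\square^{\dim Q})$.

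\subsection{The permutohedral ring}
Let $U$ be a set of size $n\geq1$. The Chow ring $\Perm(U)$ of the permutohedral variety has generators $x_A$ for $\emptyset\neq A\subsetneq U$. Its relations are $x_Ax_{A'}=0$ for incomparable $A,A'$, and
\begin{equation}\label{eq:linear}
\sum_{A\ni i,\ A\not\ni j}x_A=\sum_{A\ni j,\ A\not\ni i}x_A\qquad(i,j\in U).
\end{equation}
Thus $\xi=\sum_{A\ni i}x_A$ is independent of $i$. For non-empty $S\subseteq U$, put $\eta_S=\xi-\sum_{A\supseteq S}x_A$. We need two known facts.

\begin{itemize}
\item[(P1)] The group $\Perm(U)$ is free and lies in degrees $0,\dots,n-1$. There is an isomorphism $\int:\Perm^{n-1}(U)\to\Z$ that sends the product along any maximal chain to $1$, and the resulting pairing is perfect. See \cite[Chapter 5]{Fulton}.
\item[(P2)] The number $\int\eta_{S_1}\cdots\eta_{S_{n-1}}$ is $1$ if $|\bigcup_{i\in J}S_i|\geq|J|+1$ for all non-empty $J$, and is $0$ otherwise. This is Postnikov's dragon marriage formula \cite[Corollary 9.4]{Postnikov}, in the form given in \cite[Theorem 5.2.4]{BES}.
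\end{itemize}

\begin{lemma}\label{lem:psi}
Let $U=[d]\sqcup\{a,b\}$. The rule $C_\v\mapsto x_{\v\cup\{a\}}$ defines a ring homomorphism $\psi:\Ch(\square^d)\to\Perm(U)$, and $\deg=\int\circ\,\psi$.
\end{lemma}

\begin{proof}
Relation $(\mathscr R1)$ is clearly respected. By \eqref{eq:linear}, the sum $\sum_\v x_{\v\cup\{a\}}$ equals the sum of the $x_A$ with $b\in A$ and $a\notin A$. Each such $A$ is incomparable with every $\u\cup\{a\}$, which gives $(\mathscr R2)$.

Given these two relations, $(\mathscr R3)$ reduces to
\[
x_{\u\cup\{a\}}\,x_{\w\cup\{a\}}\sum_{\v\ni i}x_{\v\cup\{a\}}=0\qquad\text{for } i\in\w\setminus\u .
\]
Apply \eqref{eq:linear} to the pair $i,b$. Its right side is killed by $x_{\w\cup\{a\}}$. On its left side, the terms with $a\notin A$ are killed by $x_{\u\cup\{a\}}$, and the remaining terms form the sum above. This proves $(\mathscr R3)$.

Finally, $\psi$ takes maximal chains to maximal chains, so $\deg=\int\circ\,\psi$ by the moving lemma.
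\end{proof}

\subsection{Detecting classes by degrees}
Let $Q$ be a cube of positive dimension. For $A\subseteq I(Q)$, let $\v_A$ be the vertex of $Q$ that uses the upper end of $Q_i$ exactly for $i\in A$. Write $\v_-$ and $\v_+$ for the least and greatest vertices of $Q$. We claim that there is an additive map
\[
\iota_Q:\Perm(I(Q))\to\Ch(\G),\qquad x_{A_1}\cdots x_{A_r}\mapsto C_{\v_-}C_{\v_+}C_{\v_{A_1}}\cdots C_{\v_{A_r}}.
\]
The quadratic relations follow from $(\mathscr R1)$. For $i,j\in I(Q)$, subtract the two instances of $(\mathscr R3)$ with $\u=\v_+$, $\w=\v_-$ and indices $i$ and $j$. A vertex outside $Q$ that forms a simplex with $\v_-$ and $\v_+$ agrees with one of them in all the coordinates in $I(Q)$. It therefore contributes nothing to the difference, and what remains is the image of \eqref{eq:linear}.

\begin{prop}\label{prop:detect}
For $k\geq1$, the maps $\iota_Q$ give an isomorphism
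\[
\bigoplus_{\dim Q\geq k}\Perm^{k-1}(I(Q))\simeq\Ch^{k+1}(\G).
\]
In particular $\Ch(\G)$ is torsion-free. Moreover, if $k\geq0$ and $0\neq\gamma\in\Ch^{k+1}(\G)$, there are a cube $Q$ of dimension $m\geq k$ and a class $\beta\in\Ch^{m-k}(Q)$ with $\deg(\gamma|_Q\,\beta)\neq0$.
\end{prop}

The decomposition can also be read off from the structure theorem \cite[Theorem 1.5]{Amini}. It is the last assertion that we will mainly use.

\begin{proof}
There are no relations in degree one, so for $k=0$ we can take for $Q$ a vertex that occurs in $\gamma$. Let $k\geq1$. Every $C_\sigma$ lies in the image of $\iota_Q$ for the smallest cube $Q$ containing $\sigma$. Hence the map is onto.

Let $\gamma=\sum_Q\iota_Q(\gamma_Q)$ with the $\gamma_Q$ not all zero. Choose $Q$ minimal for inclusion such that $\gamma_Q\neq0$, and let $m=\dim Q$. The image of $\iota_{Q'}$ restricts to zero on $Q$ unless $Q'\subseteq Q$. Thus $\gamma|_Q=\iota_Q(\gamma_Q)|_Q$. By (P1), there is a monomial $x_{A_1}\cdots x_{A_{m-k}}$ that pairs non-trivially with $\gamma_Q$. Put $\beta=C_{\v_{A_1}}\cdots C_{\v_{A_{m-k}}}$. Since $\iota_Q$ takes maximal chains to maximal chains,
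\[
\deg(\gamma|_Q\,\beta)=\int\gamma_Q\,x_{A_1}\cdots x_{A_{m-k}}\neq0 .
\]
This proves both the injectivity and the last assertion.
\end{proof}

\section{Combinatorics of the degree map: Proof of Theorem \ref{thm:degree}}\label{sec:degree}

Let $H\subseteq W\times V$ with $|W|=d+1$ and $|V|=d$, and write $N(\cdot)$ for sets of neighbors in $H$. We call $H$ a \emph{dragon graph} if, for every $i\in W$, the graph $H-i$ has a perfect matching. By Hall's theorem this is equivalent to each of the following conditions (compare \cite[Proposition 5.4]{Postnikov}):
\begin{itemize}
\item[(D1)] $|N(J)|\geq|J|$ for every $J\subsetneq W$;
\item[(D2)] $|N(I)|\geq|I|+1$ for every non-empty $I\subseteq V$.
\end{itemize}

\subsection{A basis with degrees $0$ and $\pm1$}
For $S\subseteq[d]$, put $M_S=\sum_{\v\supseteq S}C_\v$. These classes form a basis of $\Ch^1(\square^d)$, and the binomial theorem gives
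\begin{equation}\label{eq:expand}
F_\w(q)=\sum_{S\subseteq\w}(q-1)^{|S|}M_S .
\end{equation}

\begin{prop}\label{prop:dragon}
Let $H$ be the graph of $S_0,\dots,S_d\subseteq[d]$. Then $\deg(M_{S_0}\cdots M_{S_d})$ is $(-1)^d$ if $H$ is a dragon graph, and is $0$ otherwise.
\end{prop}

A similar inclusion-exclusion between Hall's condition and its dragon form is used by Eur and Larson \cite{EL}.

\begin{proof}
By the definitions, $\psi(M_S)=\eta_{S\cup\{a,b\}}-\eta_{S\cup\{a\}}$. For $K\subseteq W$, put $S_i^K=S_i\cup\{b\}$ if $i\in K$ and $S_i^K=S_i$ otherwise. Lemma \ref{lem:psi} gives
\[
\deg(M_{S_0}\cdots M_{S_d})=\sum_{K\subseteq W}(-1)^{d+1-|K|}\int\prod_{i\in W}\eta_{S_i^K\cup\{a\}} .
\]
By (P2) and Hall's theorem, the integral is $1$ if the sets $S_i^K$ have distinct representatives in $[d]\cup\{b\}$, and is $0$ otherwise. There are $d+1$ sets, so $b$ has to be one of the representatives. Hence the integral is $1$ exactly when $K$ meets the set $B$ of those $i$ for which $H-i$ has a perfect matching. The degree is therefore
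\[
\sum_{K\subseteq W}(-1)^{d+1-|K|}-\sum_{K\subseteq W\setminus B}(-1)^{d+1-|K|}.
\]
The first sum is zero. The second is zero unless $B=W$, in which case it is $(-1)^{d+1}$.
\end{proof}

\subsection{The transportation polytope}
The next lemma is a form of classical facts on non-degenerate transportation polytopes \cite{KW}. For complete bipartite $H$, the faces of $P_H$ were enumerated by Pak \cite{Pak}.

\begin{lemma}\label{lem:polytope}
The polytope $P_H$ is non-empty if and only if $H$ is a dragon graph. In that case it is simple of dimension $|H|-2d$, and $H'\mapsto P_{H'}$ is a bijection from the dragon graphs $H'\subseteq H$ to its non-empty faces. The vertices correspond to the dragon trees.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. If $H$ is a dragon graph, choose a perfect matching of each $H-i$. The sum of their indicator vectors lies in $P_H$. Conversely, if $z\in P_H$ and $I\subseteq V$, summing $z$ over the edges at $I$ gives $(d+1)|I|\leq d\,|N(I)|$. This implies (D2).

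The support of any $z\in P_H$ is a connected spanning subgraph. Indeed, a component with $r$ vertices in $W$ and $s$ vertices in $V$ satisfies $rd=s(d+1)$, which forces $r=d+1$ and $s=d$. Any further edge $e$ of $H$ thus closes an even cycle with the support. Alternately adding and subtracting a small number along this cycle adds $e$ to the support. It follows that each dragon graph $H'\subseteq H$ is the support of a point of $P_{H'}$.

The non-empty faces of $P_H$ are the non-empty $P_{H'}$, and we have just seen that these are distinct. The incidence matrix of a connected bipartite graph on $2d+1$ vertices has rank $2d$, so $\dim P_{H'}=|H'|-2d$.

Vertices therefore correspond to the spanning trees that are dragon graphs. Such a tree has $2d$ edges and satisfies (D2), so all vertices of $V$ have valence two. Conversely, a dragon tree is a dragon graph: root it at $i$ and match each $j\in V$ with its child. Finally, the vertex $P_T$ lies on exactly $|H|-2d$ edges of $P_H$, namely the $P_{T\cup\{e\}}$. Thus $P_H$ is simple.
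\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Expand each factor by \eqref{eq:expand}. A choice of subsets $S_i\subseteq\w_i$ is a choice of a subgraph $H'\subseteq H$. By Proposition \ref{prop:dragon} and Lemma \ref{lem:polytope},
\[
\deg\bigl(F_{\w_0}(q)\cdots F_{\w_d}(q)\bigr)=(-1)^d\sum_{\substack{H'\subseteq H\\ \text{dragon}}}(q-1)^{|H'|}=(-1)^d(q-1)^{2d}h_H(q).
\]

Give the $r$-th edge of $H$ the weight $2^r$, and consider the corresponding linear function on $P_H$. The edge $P_{T\cup\{e\}}$ leaves the vertex $P_T$ in the direction that is $+1$ on the red edges of the cycle and $-1$ on the blue ones. The function is not constant in this direction, and it decreases exactly when the largest edge of the cycle is blue. Since $P_H$ is simple, the faces on which the function is maximal at $P_T$ correspond to the subsets of the $\ind(T)$ decreasing edges. They contribute $(1+(q-1))^{\ind(T)}=q^{\ind(T)}$ to $h_H(q)$.
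\end{proof}

When $P_H$ is non-empty, there is exactly one vertex of index $0$ and exactly one of index $\dim P_H$. So $h_H$ is monic with constant term $1$, and
\begin{equation}\label{eq:roots}
h_H(q)\neq0\qquad\text{for every dragon graph $H$ and every rational }q\neq\pm1 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:parity}]
Since $\deg$ is an isomorphism, only the assertion on parity remains. The signature is congruent modulo $2$ to the number of dragon trees.

Consider the pairs $(c,p)$ of maps $V\to W$ such that $c$ is a bijection onto $W\setminus\{0\}$ and, for each $j$, the vertices $c(j)$ and $p(j)$ are distinct neighbors of $j$. Their number is
\[
\per(\w_1,\dots,\w_d)\prod_{j\in V}\bigl(|N(j)|-1\bigr).
\]
Dragon trees, rooted at $0$, correspond to the pairs for which the arrows $c(j)\to p(j)$ form no cycle. For any other pair, the cycles are disjoint and avoid $0$. Take the cycle through the least vertex lying on a cycle, and exchange $c(j)$ and $p(j)$ for all $j$ along it. This is an involution without fixed points.

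Hence the number of dragon trees is odd exactly when $\w_1,\dots,\w_d$ is a basis of $\F_2^d$ and every $|N(j)|$ is even. The latter means that $\w_0+\dots+\w_d=0$.
\end{proof}

\section{Vanishing in all degrees: Proof of Theorem \ref{thm:vanishing}}\label{sec:vanishing}

A cube $Q$ of $\square^d$ is given by disjoint sets $I,L\subseteq[d]$. Its vertices are the sets $L\cup\v$ with $\v\subseteq I$. We have
\begin{equation}\label{eq:restrict}
M_S|_Q=\begin{cases}M_{S\cap I}&\text{if }S\subseteq I\cup L,\\0&\text{otherwise,}\end{cases}
\qquad\qquad F_\w(q)|_Q=q^{|\w\cap L|}F_{\w\cap I}(q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Suppose that \eqref{eq:hall} fails for some $J$, and let $\gamma=M_{S_0}\cdots M_{S_k}$ with $S_i\subseteq\w_i$. Let $Q$ be a cube of dimension $m\geq k$, and let $\beta$ be a product of $m-k$ classes $M_S$ on $Q$. By \eqref{eq:restrict}, the class $\gamma|_Q\,\beta$ is zero or is a product of $m+1$ classes $M_S$ whose graph violates (D1) at $J$. Its degree is zero by Proposition \ref{prop:dragon}. Proposition \ref{prop:detect} now gives $\gamma=0$. By \eqref{eq:expand}, the ``only if'' parts of (1) and (2) follow.

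Suppose that \eqref{eq:hall} holds. We distinguish two cases.
\begin{itemize}
\item If $\w_0,\dots,\w_k$ have distinct representatives, let $I$ be the set of these $k+1$ representatives. The graph of $\w_0\cap I,\dots,\w_k\cap I,I$ is a dragon graph, since the last set can take over the representative of any deleted one.
\item Otherwise, Hall's condition fails only for the whole family. Then $I=\bigcup_i\w_i$ has exactly $k$ elements, and the graph of the subsets $\w_0,\dots,\w_k$ of $I$ is a dragon graph by (D1).
\end{itemize}
Restrict the product $F_{\w_0}(q)\cdots F_{\w_k}(q)$ to the cube given by $I$ and $L=\emptyset$. In the first case, multiply it by $F_I(q)$. By Theorem \ref{thm:degree} and \eqref{eq:roots}, the result has non-zero degree for rational $q\neq\pm1$. This proves (1).

By \eqref{eq:expand} and triangularity, the $F_\u$ with $\u\subseteq\w$ have the same rational span as the $M_S$ with $S\subseteq\w$. This span contains $F_\w(2)$. Hence (1) for $q=2$ gives the ``if'' part of (2).

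The Fourier classes of a cube span its degree one part over $\Q$, and $F_\w|_Q=\pm F_{\w\cap I}$. The criterion in (3) thus follows from Proposition \ref{prop:detect} and Theorem \ref{thm:degree}. If the $\w_i$ are linearly independent, choose $I$ of size $k+1$ such that the $\w_i\cap I$ form a basis of $\F_2^I$, and let $\w_{k+1}$ be the sum of this basis. The signature is odd by Corollary \ref{cor:parity}.
\end{proof}

\begin{remark}
In the second case above, $F_{\w_0}\cdots F_{\w_k}$ is a monomial of top degree on its support, and it can vanish. In the first case, part (3) is a finite test, but we do not know whether the product is ever zero.
\end{remark}

\section{Permanents: Proof of Theorem \ref{thm:permanent}}\label{sec:permanent}

We first realize certain mixed discriminants as signatures, and then realize permanents as mixed discriminants of that kind.

\subsection{From mixed discriminants to signatures}
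Let $\theta_1,\dots,\theta_n$ be quadratic forms in $x_1,\dots,x_n$, with symmetric matrices $B_1,\dots,B_n$. Their \emph{mixed discriminant} $\Delta(\theta_1,\dots,\theta_n)$ is the coefficient of $t_1\cdots t_n$ in $\det(\sum_jt_jB_j)$. It is symmetric and multilinear. For linear forms $u_j$ and a matrix $A=(a_{ji})$, we have
\begin{equation}\label{eq:mixed}
\Delta(u_1^2,\dots,u_n^2)=\det(u_1,\dots,u_n)^2,\qquad
\Delta\Bigl(\sum_ia_{1i}x_i^2,\dots,\sum_ia_{ni}x_i^2\Bigr)=\per(A).
\end{equation}
Put $x_0=0$. We call a form \emph{elementary} if it is $(x_a-x_b)(x_a-x_c)$ with $a,b,c\in\{0,\dots,n\}$ and $a\notin\{b,c\}$.

Given $n$ elementary forms, we build a graph $H$ as follows. Start with $W=\{0,\dots,n\}$ and $V=\emptyset$. For a form with $b=c$, add to $V$ a vertex with neighbors $\{a,b\}$. For a form with $b\neq c$, add a new vertex $y$ to $W$, and add to $V$ two vertices with neighbors $\{y,a,b\}$ and $\{y,a,c\}$. In the end $|W|=|V|+1$.

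\begin{lemma}\label{lem:elementary}
If $r$ of the forms have $b\neq c$, then $\sig(H)=(-2)^r\Delta(\theta_1,\dots,\theta_n)$.
\end{lemma}

\begin{proof}
For $d$ subsets $S_j$ of a set $W$ of size $d+1$, let $D([S_1],\dots,[S_d])$ be $1$ if the graph with $N(j)=S_j$ is a dragon graph, and $0$ otherwise. Extend $D$ multilinearly in the symbols $[S]$. A singleton always gives $0$. By Lemma \ref{lem:polytope}, $\sig(H)$ is the value of $D$ on the combinations
\[
\phi_{N(j)}=\sum_{S\subseteq N(j),\ |S|\geq2}(-2)^{|S|-2}[S],\qquad j\in V.
\]

Suppose that $y\in W$ lies in none of $S_3,\dots,S_d$, and that $|S_1|,|S_2|\geq2$. If $y\notin S_1\cup S_2$, then $D=0$. Otherwise, (D2) shows that $D$ is unchanged when we delete $y$ from $W$ and replace the two sets $S_1,S_2$ by a single one, namely
\begin{itemize}
\item by $(S_1\cup S_2)\setminus\{y\}$, if $y$ lies in both;
\item by the one that does not contain $y$, if $y$ lies in only one.
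\end{itemize}
Indeed, in the first case the inequalities involving both sets become those for the merged set. In both cases, an inequality involving exactly one set that contains $y$ is either trivial or follows from the inequality with that set omitted.

Apply this rule to
\[
\phi_{\{y,a,b\}}=[ab]+\bigl([ya]+[yb]-2[yab]\bigr),\qquad \phi_{\{y,a,c\}}=[ac]+\bigl([ya]+[yc]-2[yac]\bigr).
\]
The coefficients in each parenthesis have sum zero, so only the product of the two parentheses contributes. Its nine terms give
\[
[a]+[ac]-2[ac]+[ab]+[bc]-2[abc]-2[ab]-2[abc]+4[abc],
\]
which is $[bc]-[ab]-[ac]$ after dropping the singleton.

Once all the new vertices are eliminated, only two-element subsets of $\{0,\dots,n\}$ remain. On $n$ such subsets $\{a_j,b_j\}$, the function $D$ is $1$ if they form a spanning tree and $0$ otherwise. This is the square of the determinant of the forms $x_{a_j}-x_{b_j}$. By \eqref{eq:mixed}, we may therefore replace $D$ by $\Delta$ and each $[ab]$ by $(x_a-x_b)^2$. The lemma follows from
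\[
(x_b-x_c)^2-(x_a-x_b)^2-(x_a-x_c)^2=-2(x_a-x_b)(x_a-x_c).\qedhere
\]
\end{proof}

\subsection{Building diagonal forms}
For $s=1,2$, let $\theta_s=\lambda_sy^2+2y\ell_s+r_s$, where $\lambda_s$ is a constant and the forms $\ell_s,r_s$ do not involve the variable $y$. Put
\[
\theta_1*_y\theta_2=\lambda_1r_2+\lambda_2r_1-2\ell_1\ell_2 .
\]
If $\theta_3,\dots,\theta_n$ do not involve $y$, then
\begin{equation}\label{eq:eliminate}
\Delta(\theta_1,\theta_2,\theta_3,\dots,\theta_n)=\Delta(\theta_1*_y\theta_2,\theta_3,\dots,\theta_n),
\end{equation}
where the right side is taken in the variables other than $y$. By multilinearity it is enough to check this on squares. There $(c_1y+u_1)^2*_y(c_2y+u_2)^2=(c_1u_2-c_2u_1)^2$, and \eqref{eq:eliminate} is the expansion of a determinant along the column of $y$.

We define the \emph{constructions} of forms in a given set of variables recursively. An elementary form has a construction of cost one. If $\theta_1$ and $\theta_2$ are constructed using one additional variable $y$, then so is $\pm2^m\,\theta_1*_y\theta_2$ for $m\in\Z$, at the sum of their costs. By \eqref{eq:eliminate}, a form of cost $c$ in a mixed discriminant can be replaced by $c$ elementary forms, after adding $c-1$ new variables. This changes the value by a known factor $\pm2^m$.

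\begin{lemma}\label{lem:diagonal}
For integers $a_1,\dots,a_n$, a construction of $\sum_ia_ix_i^2$ can be found in time polynomial in their total binary length.
\end{lemma}

\begin{proof}
Let $x,x',z$ be distinct, each a variable or $0$, and put $u=x+x'-2z$. With new variables $y$ and $t$, we have
\[
\bigl((y-x)(y-x')\bigr)*_y\bigl((y-z)(t-z)\bigr)=\tfrac12u(t-z),\qquad \bigl(u(t-z)\bigr)*_t\bigl(u(t-z)\bigr)=-\tfrac12u^2 .
\]
So $(x+x'-2z)^2$ has cost at most four.

For a constant $c\neq0$ and a linear form $\ell$ not involving $y$, we also have
\[
\theta*_y(cy-\ell)^2=c^2\,\theta|_{y=\ell/c}.
\]
Using the squares $y^2$, $(y-x)^2$, $(y+x)^2$, $(y-2x)^2$ and $(x+x'-2y)^2$, we can therefore substitute $0$, $x$, $-x$, $2x$ or $(x+x')/2$ for a variable at bounded extra cost. Composing the last two, we can substitute $x+x'$. Substituting $-x$ for $x'$ in $(y-x)(y-x')$ shows that $y^2-x^2$ has bounded cost.

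Now suppose that we have constructed $\theta=z_+^2-z_-^2+\theta'$, where $\theta'$ does not involve the auxiliary variables $z_+,z_-$. Let $\theta_\pm$ be obtained from $\theta$ by replacing $z_\pm$ with $z_\pm+y$, for one choice of sign. Then, for a new variable $t$,
\[
\theta_\pm*_y(y^2-t^2)=\theta\mp t^2 .
\]
After $s$ doublings of $t$ and the substitution of $x_i$, we have added $\mp4^sx_i^2$ to $\theta$. The extra cost is $O(s+1)$, because $\theta$ is used only once. Start with $z_+^2-z_-^2$, add such terms according to the expansions of the $|a_i|$ in base four, and finally substitute $0$ for $z_+$ and $z_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:permanent}]
By \eqref{eq:mixed} and Lemmas \ref{lem:elementary} and \ref{lem:diagonal}, we obtain in polynomial time a graph $H$ with $\sig(H)=\pm2^{m}\per(A)$ for a known $m$. All vertices of $V$ have valence at most three.

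Suppose that $i\in W$ has valence at least four. Add a vertex $i'$ to $W$, move two of the edges at $i$ to $i'$, and add to $V$ a vertex with neighbors $\{i,i'\}$. Contracting the two new edges is a bijection on dragon trees. By Lemma \ref{lem:polytope}, a graph is a dragon graph exactly when it contains a dragon tree. So the contraction is also a bijection on dragon subgraphs, and it preserves $|H'|-2|V|$. The signature is unchanged. Repeating this step makes all valences at most three, and Theorem \ref{thm:degree} gives the first assertion.

Corollary \ref{cor:parity} shows that the vanishing problem lies in $\CeP$. Deciding whether an integer matrix has permanent zero is $\CeP$-complete under many-one reductions. This is a standard consequence of Valiant's construction \cite{Valiant}; see for example \cite{DHKL}. Hence the vanishing problem is $\CeP$-complete.

The polynomial hierarchy is contained in $\mathsf{NP}^{\CeP}$ (see \cite[Section 3.1]{IPP}). If the vanishing problem lay in some level, the hierarchy would collapse to the next one. If the absolute value of the degree were in $\#\mathsf P$, the problem would lie in $\mathsf{coNP}$, with the same consequence.
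\end{proof}

\section{The geometric Chow ring: Proof of Theorem \ref{thm:geometric}}\label{sec:geometric}

For a cube $Q$, let $Y_Q\subseteq Y$ be the product of the nodes and components that correspond to the $Q_i$. It is irreducible of dimension $d-\dim Q$. Let $Y_Q^\circ$ be the complement in $Y_Q$ of the smaller strata, and let $\rho:\fX_s\to Y$ be the projection.

We recall the local description of $\fX$ from \cite{GS} and \cite[Section 3]{Kolb1}. Near $Y_Q^\circ$, the product of the $\fX_i$ is smooth over the toric scheme with equations $x_iy_i=\varpi$ for $i\in I(Q)$, where $\varpi$ is a uniformizer. The model $\fX$ is pulled back from the toric modification defined by the triangulation of $Q$. This gives the following properties.
\begin{itemize}
\item[(G1)] For a simplex $\sigma$ with $m+1$ vertices, $X_\sigma=\bigcap_{\v\in\sigma}X_\v$ is irreducible of dimension $d-m$, and $\alpha_\fX(C_\sigma)=[X_\sigma]\in\CH_{d-m}(\fX_s)$. If $Q$ is the smallest cube containing $\sigma$, then $\rho(X_\sigma)\subseteq Y_Q$. If moreover $\dim Q=m$, then $X_\sigma\to Y_Q$ is an isomorphism over $Y_Q^\circ$.
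\item[(G2)] The reduced fibers of $\rho$ over closed points are permutohedral varieties. In particular, any two points of a fiber are rationally equivalent.
\end{itemize}

\subsection{Reduction to zero-cycles}

\begin{proof}[Proof of Theorem \ref{thm:geometric}(1)]
For $\gamma\in\Ch^{m+1}(\G)$, we have
\begin{equation}\label{eq:push}
\rho_*\alpha_\fX(\gamma)=\sum_{\dim Q=m}\deg(\gamma|_Q)\,[Y_Q].
\end{equation}
Indeed, it is enough to check this for $\gamma=C_\sigma$. By (G1), both sides equal $[Y_Q]$ if $\sigma$ lies in a cube $Q$ of dimension $m$, and both are zero otherwise.

Assume that the $p_\e$ are independent. We claim that so are the $[Y_Q]$ with $\dim Q=m$. Let $\sum c_{Q'}[Y_{Q'}]=0$ be a relation, and fix $Q$. For each $i\notin I(Q)$, choose a smooth point of $Y_i$ on the component $Q_i$, and intersect the relation with the pullback of this Cartier divisor. The surviving terms are those with $Q'_i=Q_i$ for all $i\notin I(Q)$. For these $I(Q')=I(Q)$, and each gives a single point. Now push forward by a map $Y\to Y$ that keeps the coordinates in $I(Q)$ and replaces the others by fixed nodes. We obtain a relation between distinct points $p_\e$ in which $c_Q$ is a coefficient. Hence $c_Q=0$.

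Let $0\neq\gamma\in\Ch^{k+1}(\G)$. By Proposition \ref{prop:detect} and the surjectivity of restriction, there are $Q$ and $\beta\in\Ch(\G)$ with $\deg((\gamma\beta)|_Q)\neq0$. By \eqref{eq:push} and the claim, $\alpha_\fX(\gamma\beta)\neq0$. Since $\alpha_\fX$ is multiplicative, $\alpha_\fX(\gamma)\neq0$.

For the converse, we show that $\rho_*$ is injective on $\CH_0(\fX_s)$. Send a closed point of $Y$ to the class of any point above it, which is well defined by (G2). By (G1), every integral curve in $Y$ is the birational image of a curve in $\fX_s$. So this assignment respects rational equivalence, and it is inverse to $\rho_*$. By Proposition \ref{prop:detect}, $\Ch^{d+1}(\G)$ has a basis indexed by $\E$, and $\rho_*\alpha_\fX$ sends it to the points $p_\e$. If $\alpha_\fX$ is injective, these points are therefore independent.
\end{proof}

\subsection{Nodes in generic position}
We use the spreading argument of Bloch and Srinivas \cite{BS}, together with slopes in positive characteristic as in \cite{Esnault}. For related results on products of very general points of smooth curves, see \cite{Kerr}. The gluing at the nodes is handled by an exterior algebra.

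\begin{proof}[Proof of Theorem \ref{thm:geometric}(2)]
Let $\mathscr A_n$ be the quotient of $\CH_0(C^n)\otimes\Q$ by the elements $\tau_*z-\sgn(\tau)z$, for $\tau\in\mathfrak S_n$. The external product makes $\mathscr A=\bigoplus_n\mathscr A_n$ a graded-commutative algebra in which the points of $C$ have degree one. Let $\mathscr J$ be the ideal generated by the differences $p_e^+-p_e^-$, where $e$ runs over the edges of all the $G_i$.

Send a point $(y_1,\dots,y_d)$ of $Y$ to the product in $\mathscr A/\mathscr J$ of lifts of the $y_i$ to $C$. This is independent of the lifts. Every integral curve in $Y$ lies in a component of $Y$, and that component is also a component of $C^d$. We thus get a homomorphism $\CH_0(Y)\to\mathscr A/\mathscr J$.

A relation $\sum_\e c_\e[p_\e]=0$ therefore gives $\sum_\e c_\e\,p_{e_1}^+\cdots p_{e_d}^+\in\mathscr J$. Fix $\e=(e_1,\dots,e_d)$ and multiply by
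\[
\prod_{e}(p_e^+-p_e^-)\prod_{e\notin\{e_1,\dots,e_d\}}p_e^+ .
\]
Elements of degree one have square zero. So the first product kills $\mathscr J$, and the second kills every term other than that of $\e$. What remains is
\[
c_\e\prod_ep_e^+p_e^-=0\qquad\text{in }\mathscr A_N .
\]
Suppose that $c_\e\neq0$, and let $\mathbf p\in C^N$ be the tuple of all branches. Antisymmetrizing, we find
\begin{equation}\label{eq:anti}
\sum_{\tau\in\mathfrak S_N}\sgn(\tau)\,[\tau(\mathbf p)]=0\qquad\text{in }\CH_0(C^N)\otimes\Q .
\end{equation}

By hypothesis, $\mathbf p$ lies over the generic point of a component $B$ of $C_0^N$. Let $\Gamma$ be the cycle on $B\times C_0^N$ given by the sum of the graphs of the maps $\tau|_B$, with coefficients $\sgn(\tau)$. Extension of the base field is injective on Chow groups with rational coefficients. So \eqref{eq:anti} says that $\Gamma$ vanishes over the generic point of $B$. By the localization sequence, a non-zero multiple of $\Gamma$ is rationally equivalent to a cycle supported on $Z\times C_0^N$, for a divisor $Z\subset B$.

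In characteristic zero, let $H^*$ be de Rham cohomology over $\kappa_0$, and let $\mathrm{Fil}^1$ be the first step of the Hodge filtration. In characteristic $p$, let $H^*$ be rational crystalline cohomology, and let $\mathrm{Fil}^1$ be the part of slope at least one. Choose a smooth projective alteration $\widetilde Z\to Z$ \cite{deJong}. Then $\Gamma^*:H^N(C_0^N)\to H^N(B)$ factors through the Gysin map $H^{N-2}(\widetilde Z)(-1)\to H^N(B)$. Its image therefore lies in $\mathrm{Fil}^1$.

By the assumption on the components, there is a class $\omega\in H^1(C_0)$ whose restriction to each component has non-zero image in $H^1(\mathscr O)$ in characteristic zero, and is non-zero of slope zero in characteristic $p$. Let $\Omega\in H^N(C_0^N)$ be the external product of $N$ copies of $\omega$. By the K\"unneth formula, $\Omega|_B\notin\mathrm{Fil}^1$. But $\omega$ has odd degree, so $\tau^*\Omega=\sgn(\tau)\,\Omega$ and $\Gamma^*\Omega=N!\,\Omega|_B$. This is a contradiction. Hence all the $c_\e$ are zero, and part (1) applies.
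\end{proof}

\end{document}
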